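\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dfn}[1]{\textbf{#1}}

\title[Cauchy transforms and injectivity]{Cauchy transforms arising from conditional expectations parametrize free Pick functions exactly when the base algebra is injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevanlinna recognized the Cauchy transforms of probability measures by a single asymptotic condition. We determine what becomes of his theorem for unbounded operator-valued random variables over a unital $C^*$-algebra $B$. Every free Pick function satisfying his condition comes from a self-adjoint operator and an ordinary conditional expectation if and only if $B$ is injective. The homomorphic conditional expectations of Pascoe and Tully-Doyle represent no additional such functions. Over an arbitrary von Neumann algebra we characterize the Cauchy transforms arising from normal conditional expectations. On a two-sided domain we also characterize those arising from trace preserving ones.
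\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our starting point is a theorem of R. Nevanlinna.

\begin{theorem}[Nevanlinna \cite{nev}]
An analytic function $f$ from the upper half plane to its closure has the form
$$f(z)=\int_{\mathbb R}\frac{d\mu(t)}{t-z}$$
for a probability measure $\mu$ exactly when $sf(sz)\to-z^{-1}$ as $s\to+\infty$ for every $z$.
\end{theorem}

In operator-valued free probability, the measure is replaced by a self-adjoint operator and a conditional expectation, and the integral becomes a free function. Williams characterized the functions that come from bounded operators \cite{will13}. In the tracial setting, he described those that come from unbounded operators as limits along tight sequences of bounded ones \cite{will15}. Pascoe and Tully-Doyle \cite{ptd} kept Nevanlinna's hypothesis and enlarged the class of expectations. Pascoe, Passer and Tully-Doyle \cite{ppt} gave a criterion for a true conditional expectation under a spectral gap assumption, and left open the general problem of identifying the functions that come from free probability.

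We solve this problem for general expectations, for normal expectations and, on a larger domain, for trace preserving expectations.

\subsection{The noncommutative context}

All $C^*$-algebras and inclusions are unital, and $\LL(H)$ denotes the bounded operators on $H$. Let $\MM(B)=\bigcup_nM_n(B)$. The \dfn{upper half plane} $\Pi(B)$ consists of the $Z\in\MM(B)$ with $\im Z>0$, meaning that $\im Z$ is positive and invertible. A \dfn{free function} preserves matrix sizes and satisfies $\Lambda f(Z)=f(Y)\Lambda$ whenever $\Lambda$ is a scalar matrix with $\Lambda Z=Y\Lambda$. A \dfn{free Pick function} over $B$ is a free function $f:\Pi(B)\to\MM(B)$ with $\im f\ge0$.

We write $Df(Z)[G]$ for $\varepsilon^{-1}$ times the upper right block of $f\left(\begin{smallmatrix}Z&\varepsilon G\\0&Z\end{smallmatrix}\right)$, with $\varepsilon>0$ small. For analytic $f$ this is the usual derivative \cite{kvv}. Linear maps are applied to matrices entrywise, and an operator $A$ is identified with $A\otimes I_n$.

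\begin{definition}
Let $M$ be a von Neumann algebra containing $B$, let $E:M\to B$ be a conditional expectation (a unital completely positive $B$-bimodule map), and let $A$ be a self-adjoint operator affiliated with $M$. The function
$$f(Z)=E\big((A-Z)^{-1}\big)$$
is called a \dfn{Cauchy transform}. It is \dfn{normal} if $B$ is a von Neumann subalgebra and $E$ is normal. It is \dfn{tracial} if, in addition, $M$ has a faithful normal tracial state $\tau$ with $\tau\circ E=\tau$.

A \dfn{homomorphic Cauchy transform} \cite{ptd} is a function
$$f(Z)=E\big((A-\psi(Z))^{-1}\big),$$
where now $\psi:B\to M$ is completely positive, $E:M\to B$ is unital and completely positive, $E\circ\psi=\id$, and $E$ is multiplicative on the algebra generated by $\psi(B)$.
\end{definition}

By \dfn{Nevanlinna's condition} we mean
\begin{equation}\label{N}
\lim_{s\to+\infty}sf(sz)=-z^{-1}\qquad\text{for all }z\in B\text{ with }\im z>0.
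\end{equation}
Only $1\times1$ matrices are involved. The limit is taken in the weak topology, or in the weak$^*$ topology when $B$ is a von Neumann algebra. We call $A$ \dfn{tight} if $E(A^2(A^2+s^2)^{-1})\to0$ in the same topology.

\subsection{Main results}

Recall that $B\subseteq\LL(H)$ is \dfn{injective} if there is a conditional expectation of $\LL(H)$ onto $B$.

\begin{theorem}\label{main}
For a $C^*$-algebra $B$, the following are equivalent.
\begin{enumerate}
\item $B$ is injective.
\item The free Pick functions over $B$ satisfying \eqref{N} are exactly the Cauchy transforms of tight operators.
\item Every free Pick function over $B$ with $sf(sZ)\to-Z^{-1}$ in norm for all $Z\in\Pi(B)$ is a homomorphic Cauchy transform.
\end{enumerate}
\end{theorem}

The main theorem of \cite{ptd} asserts (3) for every $B$. For injective $B$, and in particular in finite dimensions, Theorem \ref{main} strengthens that result by removing $\psi$ and making $E$ a true conditional expectation. It also shows that the assertion fails for every other $B$, for instance for $C[0,1]$ and the free group factors. The reason is that the Herglotz representation of \cite{ppt}, which is used in \cite{ptd}, is constructed with an $\LL(H)$-valued map, and the values of that map need not lie in $B$. If $E$ is allowed to take values in $\LL(H)$, then our representation without $\psi$ exists for every $B$ (Remark \ref{LH}).

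To treat all algebras we strengthen the Pick property.

\begin{definition}
A free Pick function $f$ over $B$ is \dfn{max Pick} if, for every $C^*$-algebra $C$, every $Z\in\Pi(B)$ of size $n$ and every self-adjoint $P\in M_n(C)$,
$$\im(PZ)\ge0\quad\Longrightarrow\quad\im(Pf(Z))\ge0\qquad\text{in }M_n(B\otimes_{\max}C).$$
\end{definition}

For $C=\C$ the implication always holds (Lemma \ref{lyap}). Conditions of this Lyapunov type occur in the interpolation theory of Muhly and Solel \cite{ms}.

\begin{theorem}\label{general}
Let $f$ be a free Pick function over a $C^*$-algebra $B$ which satisfies \eqref{N}. The following are equivalent.
\begin{enumerate}
\item $f$ is a Cauchy transform.
\item $f$ is a homomorphic Cauchy transform.
\item $f$ is max Pick, and there is a conditional expectation $B^{**}\to B$.
\end{enumerate}
\end{theorem}

The expectation $B^{**}\to B$ always exists when $B$ is a von Neumann algebra. As in \cite{ptd}, the map $E$ in these two theorems is not required to be normal. Normality is detected by a second limit at infinity, in which only one corner of the matrix is sent away. For $Z\in\Pi(B)$ of size $n$ and a column $b\in B^n$, put
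$$Z_s=\begin{pmatrix}Z&sb\\sb^*&is^2\end{pmatrix}\in\Pi(B),$$
and let the subscript $11$ denote the upper left $n\times n$ block.

\begin{theorem}\label{normal}
A free Pick function $f$ over a von Neumann algebra $B$ is a normal Cauchy transform if and only if
\begin{enumerate}
\item $f$ is max Pick,
\item $f$ satisfies \eqref{N},
\item $Df(Z)$ is weak$^*$ continuous for every $Z\in\Pi(B)$,
\item for every $Z$ and $b$, in the weak$^*$ topology,
\begin{equation}\label{S}
\lim_{s\to+\infty}f(Z_s)_{11}=f(Z+ibb^*).
\end{equation}
\end{enumerate}
Condition (1) can be omitted if and only if $B$ is injective.
\end{theorem}

So, over a finite-dimensional algebra, the normal Cauchy transforms are exactly the free Pick functions satisfying the two limit formulas \eqref{N} and \eqref{S}.

Williams showed that in the tracial setting the values on $\Pi(B)$ do not determine the algebra generated by $A$ and $B$, while the values on a two-sided domain do \cite{will15}. His domain is contained in
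$$\Omega(B)=\{Z\in\MM(B):\im(PZ)>0\text{ for some self-adjoint scalar matrix }P\}.$$
If $Z\in\Omega(B)$, then $P$ is invertible, because $Pv=0$ gives $v^*\im(PZ)v=0$. Also $PA$ is self-adjoint and $PZ\in\Pi(B)$. Hence $A-Z=P^{-1}(PA-PZ)$ has a bounded inverse, and every Cauchy transform is defined on $\Omega(B)$.

\begin{theorem}\label{tracial}
Let $B$ be a von Neumann algebra with a faithful normal tracial state $\tau$, extended to matrices as $\tau\otimes\operatorname{Tr}$. A free function $f:\Omega(B)\to\MM(B)$ is a tracial Cauchy transform, for a trace extending $\tau$, if and only if
\begin{enumerate}
\item $\im(Pf(Z))\ge0$ whenever $P$ is a self-adjoint scalar matrix with $\im(PZ)>0$,
\item $f$ satisfies \eqref{N},
\item $\tau(Df(Z)[F]\,G)=\tau(Df(Z)[G]\,F)$ for all $Z\in\Omega(B)$ and all $F,G$ of the same size as $Z$.
\end{enumerate}
\end{theorem}

No injectivity is needed here, and the conditions refer only to $f$, rather than to an approximating sequence as in \cite{will15}. Positivity and symmetry conditions on such transforms go back to Voiculescu's duality \cite{voi}, where the operator is given and the functional varies.

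\subsection{Failure of simpler criteria}

The counterexample of \cite{ptd} is, apart from normalization, the function
$$f(Z_1,Z_2)=\Big(-Z_1^{-1},\ -\big(Z_2-2(Z_1+Z_2)^{-1}\big)^{-1}\Big)$$
over $\C^2$. It is not a normal Cauchy transform. Indeed, take $Z=(z_1,z_2)$ and $b=(1,-1)$, and put $z=(z_1+z_2)/2$. The second coordinates of the two sides of \eqref{S} are $-(z_2+i-z^{-1})^{-1}$ and $-(z_2+i-(z+i)^{-1})^{-1}$.

It is nevertheless a Cauchy transform, so normality must be added to the negative statement of \cite{ptd}. To see this directly, embed $\C^2$ in $M_4(\C)$ as $\operatorname{diag}(z_1,z_2,z_1,z_2)$, and put
$$v_\pm=(e_3\pm e_4)/\sqrt2,\qquad A_k=e_2v_+^*+v_+e_2^*+kv_-v_-^*.$$
By the Schur complement formula, the first two diagonal entries of $(A_k-Z)^{-1}$ converge to $f(Z)$. Take $A=\bigoplus_kA_k$, affiliated with $\ell^\infty(\mathbb N,M_4(\C))$, and let $E$ be the limit of the first two diagonal entries along a free ultrafilter.

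Matrices of bounded size cannot distinguish the two classes.

\begin{proposition}\label{size}
For every $\ell$ there is a free Pick function over $\C^2$ which satisfies \eqref{N} and agrees with a tracial Cauchy transform on all matrices of size at most $\ell$, but is not a normal Cauchy transform.
\end{proposition}

Nor can the larger domain in Theorem \ref{tracial} be replaced by $\Pi(B)$.

\begin{proposition}\label{onesided}
There is a normal Cauchy transform over $M_5(\C)$ which satisfies condition (3) of Theorem \ref{tracial} on $\Pi(M_5(\C))$, but does not agree there with any tracial Cauchy transform.
\end{proposition}

Thus a function on $\Pi(B)$ is tracial exactly when it has an extension as in Theorem \ref{tracial}. We do not have a criterion for this in terms of its values on $\Pi(B)$ alone.

\section{Proof of a realization theorem}

All four theorems rest on one construction. For $Z\in M_n(B)$ and $P\in M_n(C)$, put
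$$L_Z(P)=\tfrac1{2i}(PZ-Z^*P).$$
Then $L_Z(P)^*=L_Z(P^*)$, and $L_Z(P)=\im(PZ)$ when $P$ is self-adjoint. When $\pi$ represents $B$ on $K$, we often write $Z$ for $\pi(Z)$ acting on $K^n$.

\begin{theorem}\label{real}
Let $B\subseteq\LL(H)$ and $C\subseteq B'$ be $C^*$-algebras, and let $\mathcal D$ be $\Pi(B)$ or $\Omega(B)$. Let $f:\mathcal D\to\MM(B)$ be a free function satisfying \eqref{N} in the weak operator topology. Suppose that, for $Z\in\mathcal D$ of size $n$ and self-adjoint $P\in M_n(C)$,
\begin{equation}\label{hyp}
L_Z(P)\ge0\text{ in }M_n(B\otimes_{\max}C)\quad\Longrightarrow\quad L_{f(Z)}(P)\ge0\text{ on }H^n.
\end{equation}
Then there exist:
\begin{enumerate}
\item commuting representations $\pi$ of $B$ and $\rho$ of $C$ on a Hilbert space $K$,
\item an isometry $V:H\to K$ with $\pi(b)V=Vb$ and $\rho(c)V=Vc$,
\item a unitary $U$ commuting with $\rho(C)$,
\item bounded operators $w(Z):H^n\to K^n$ for $Z\in\mathcal D$,
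\end{enumerate}
such that
\begin{equation}\label{state}
f(Z)=V^*w(Z),\qquad\big[(Z+i)-U(Z-i)\big]w(Z)=(U-1)V.
\end{equation}
\end{theorem}

For $C=\C$ and $\mathcal D=\Pi(B)$, Step 1 below is a half plane form of the model theorem of Ball, Marx and Vinnikov \cite{bmv}; see \cite{bmv2} for Arveson extensions in this context. Step 4 is the lurking isometry argument used in \cite{ag,aty,ptd}. The additional features are the action of $C$, which will keep the expectation inside $B$, and the relation $\pi(b)V=Vb$.

\begin{proof}
\emph{Step 1: a model.} For each $Z\in\mathcal D$ fix a self-adjoint scalar matrix $P_Z$ with $L_Z(P_Z)>0$. Given distinct points $Z^1,\dots,Z^k$ of sizes $n_j$, let
$$Z=\bigoplus Z^j,\qquad P_0=\bigoplus P_{Z^j},\qquad Q=L_Z(P_0)>0,$$
and let $n$ be the size of $Z$. Apply \eqref{hyp} to direct sums of copies of $Z$. It shows that
$$\Gamma(L_Z(P))=L_{f(Z)}(P),\qquad P\in M_n(C),$$
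is well defined and completely positive on the self-adjoint space $\mathcal S=L_Z(M_n(C))$. Since $Q^{-1/2}\mathcal SQ^{-1/2}$ is an operator system, Arveson's theorem \cite{paul} extends $\Gamma$ to a completely positive map $M_n(B\otimes_{\max}C)\to\LL(H^n)$. By Stinespring's theorem, $\Gamma=w^*\Theta(\cdot)w$, where $\Theta$ is the amplification to $K^n$ of a pair of commuting representations $\pi,\rho$ on a space $K$.

Let $c=\bigoplus c_jI_{n_j}$ with $c_j\in C$. Such matrices form a $C^*$-algebra commuting with $Z$, $P_0$, $Q$, $f(Z)$ and $\Gamma(Q)$. With $w'=\Theta(Q)^{1/2}w$, we have
$$w'^*\Theta(c)w'=\Gamma(L_Z(cP_0))=c\,\Gamma(Q).$$
Expanding gives $(\Theta(c)w'-w'c)^*(\Theta(c)w'-w'c)=0$, and therefore $\Theta(c)w=wc$. Thus $w=\bigoplus w(Z^j)$, and each $w(Z^j)$ intertwines $C$ with $\rho(C)$. Taking $P$ to be a scalar matrix supported in one block, we obtain
\begin{equation}\label{model}
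\Lambda f(Z)-f(Y)^*\Lambda=w(Y)^*(\Lambda Z-Y^*\Lambda)w(Z)
\end{equation}
for all $Y,Z$ in our finite set and all scalar matrices $\Lambda$ of the appropriate shape.

The case $Y=Z$, $\Lambda=P_Z$ bounds $\|w(Z)\|$ independently of the finite set. We may therefore take the ultraproduct of the spaces $K$, along an ultrafilter containing the tails of the directed set of finite subsets of $\mathcal D$. This gives $K,\pi,\rho,w$ for which \eqref{model} and $\rho(c)w(Z)=w(Z)c$ hold throughout $\mathcal D$.

\emph{Step 2: the isometry.} Write $sf(is)=i+\epsilon_s$, where $\epsilon_s\to0$ weakly, and put $V_s=-is\,w(is)$. By \eqref{model},
$$V_t^*V_s=1+\frac{t\epsilon_s-s\epsilon_t^*}{i(s+t)}\longrightarrow1\qquad\text{weakly as }s,t\to\infty.$$
Hence $V_s$ converges strongly to an isometry $V$, and $\rho(c)V=Vc$. Applying \eqref{model} row by row with $Y=it$ gives
$$f(Z)-f(it)^*=V_t^*\big(1+Z/(it)\big)w(Z).$$
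Letting $t\to\infty$, we find $f(Z)=V^*w(Z)$.

\emph{Step 3: the action of $B$.} Let $z=b+i$ with $b=b^*\in B$, and put $v_s=s\,w(sz)$. In the weak operator topology,
$$V^*v_s=sf(sz)\to-z^{-1},\qquad v_s^*v_s=s\im f(sz)\to(z^{-1})^*z^{-1}.$$
It follows that $v_s\to-Vz^{-1}$ strongly. Equation \eqref{model} also gives
$$sf(sz)-sf(is)^*=-iV_s^*(\pi(z)+i)v_s.$$
In the limit this reads $-z^{-1}+i=iV^*\pi(z)Vz^{-1}-z^{-1}$, so $V^*\pi(z)V=z$. By linearity, $V^*\pi(b)V=b$ for all $b\in B$. Hence $(\pi(b)V-Vb)^*(\pi(b)V-Vb)=0$.

\emph{Step 4: the unitary.} Put $g(Z)=Zw(Z)+V$ and $a_\pm(Z)=g(Z)\pm iw(Z)$. Since $f=V^*w$, equation \eqref{model} says that $w(Y)^*\Lambda g(Z)=g(Y)^*\Lambda w(Z)$. Therefore
$$a_+(Y)^*\Lambda a_+(Z)=a_-(Y)^*\Lambda a_-(Z).$$
Take $\Lambda$ to be a matrix unit. We see that sending each coordinate of $a_-(Z)h$ to the same coordinate of $a_+(Z)h$ defines an isometry on the closed span of these coordinates. Extend it by zero to a partial isometry $T$. As $\rho(c)a_\pm(Z)=a_\pm(Z)c$, the span reduces $\rho(C)$, and $T$ commutes with $\rho(C)$. Replace $K$ by $K\oplus K$, double $\pi$ and $\rho$, and set
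$$U=\begin{pmatrix}T&1-TT^*\\1-T^*T&-T^*\end{pmatrix}.$$
Then $U$ is unitary and $Ua_-(Z)=a_+(Z)$, which is \eqref{state}.
\end{proof}

We next solve \eqref{state} on the upper half plane. Let $T$ be a contraction on $K$ and let $Z\in\Pi(\LL(K))$. Put
$$r=\frac{T-1}{2i},\qquad X=(Z-i)(Z+i)^{-1}.$$
The map $Z\mapsto X$ is a bijection onto the open unit ball, and
$$1-X^*X=4(Z^*-i)^{-1}(\im Z)(Z+i)^{-1}.$$
So $2i(1-r(Z-i))=(Z+i)-T(Z-i)=(1-TX)(Z+i)$ is invertible, and we may define
\begin{equation}\label{R}
R_T(Z)=(1-r(Z-i))^{-1}r=(Z+i)^{-1}(1-TX)^{-1}(T-1).
\end{equation}
Thus \eqref{state} gives $f(Z)=V^*R_U(Z)V$ on $\Pi(B)$. We record three consequences of \eqref{R}.

First, there is the resolvent identity
\begin{equation}\label{resid}
R_T(Y)=R_T(Z)+R_T(Z)(Y-Z)R_T(Y).
\end{equation}
It determines $R_T(Y)$, because $1-R_T(Z)(Y-Z)=(1-r(Z-i))^{-1}(1-r(Y-i))$ is invertible.

Second, if $N$ has small entries $b_1,\dots,b_k$ on the superdiagonal and zeros elsewhere, then
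\begin{equation}\label{word}
R_T(i+N)_{1,k+1}=rb_1rb_2\cdots b_kr.
\end{equation}

Third, if $U$ is unitary and $\ker(1-U)=0$, then $A=i(U+1)(U-1)^{-1}$ is self-adjoint, $(A-i)^{-1}=r$, and $R_U(Z)=(A-Z)^{-1}$. Every self-adjoint $A$ arises in this way from its Cayley transform $U$.

\begin{lemma}\label{dil}
Let $\pi,\rho,V$ be as in Theorem \ref{real}(1),(2), and let $T$ be a contraction commuting with $\rho(C)$ such that $\ker(1-T)=0$. Then there are a von Neumann algebra $M$ containing $B$, a normal unital completely positive $B$-bimodule map $E:M\to C'$, and a self-adjoint $A$ affiliated with $M$ such that
$$V^*R_T(Z)V=E\big((A-Z)^{-1}\big),\qquad Z\in\Pi(B).$$
If $\pi$ is normal, so is the inclusion of $B$ in $M$.
\end{lemma}

\begin{proof}
Let $M=\rho(C)'\,\overline\otimes\,\LL(\ell^2(\mathbb Z))$, embed $B$ by $b\mapsto\pi(b)\otimes1$, and put $E(m)=V^*m_{00}V$. The intertwining relations for $V$ show that $E$ is a $B$-bimodule map with values in $C'$.

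Let $U\in M$ be the Sch\"affer unitary dilation of $T$ \cite{nf}:
\begin{align*}
(Ux)_0&=Tx_0+(1-TT^*)^{1/2}x_{-1},\\
(Ux)_1&=(1-T^*T)^{1/2}x_0-T^*x_{-1},
\end{align*}
and $(Ux)_j=x_{j-1}$ otherwise. If $Ux=x$, then square summability gives $x_j=0$ for $j\ne0$. Then $Tx_0=x_0$, so $x=0$. Let $A=i(U+1)(U-1)^{-1}$. The matrix of $U$ is lower triangular with $U_{00}=T$, and $B$ acts diagonally. Expanding \eqref{R} in a geometric series gives $R_U(Z)_{00}=R_T(Z)$.
\end{proof}

\section{Proof of the main result}

We first prove Theorem \ref{general} and then determine when its third condition is automatic.

\begin{lemma}\label{nec}
Every homomorphic Cauchy transform is max Pick. If one exists over $B$, then there is a conditional expectation $B^{**}\to B$.
\end{lemma}

\begin{proof}
Let $R=(A-\psi(Z))^{-1}$. A scalar matrix $\Lambda$ commutes with $A$, so
$$\Lambda R-R^*\Lambda=R^*(\Lambda\psi(Z)-\psi(Z)^*\Lambda)R.$$
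By linearity, for $P\in M_n(C)$,
\begin{equation}\label{kernel}
L_{f(Z)}(P)=(E\otimes\id)\big(R^*\,(\psi\otimes\id)(L_Z(P))\,R\big).
\end{equation}
Completely positive maps extend to maximal tensor products \cite[Theorem 3.5.3]{bo}, so $f$ is max Pick. For the second assertion, compose $E$ with the normal extension $B^{**}\to M$ of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{nec}.

Assume (3). If $B$ is a von Neumann algebra, let it act as one on $H$. Otherwise use the universal representation. In both cases \eqref{N} holds in the weak operator topology, and there is a conditional expectation $\Phi:B''\to B$. Apply Theorem \ref{real} with $C=B'$.

The contractions $T_k=(1-1/k)U$ have no fixed vectors. Lemma \ref{dil} therefore gives $M_k$, $A_k$ and $E_k:M_k\to B''$ with
$$E_k\big((A_k-Z)^{-1}\big)=V^*R_{T_k}(Z)V.$$
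By \eqref{R}, the right side converges in norm to $f(Z)$. Let $M$ be the $\ell^\infty$ direct sum of the $M_k$, with $B$ embedded diagonally, and let $A=\bigoplus_kA_k$. For a free ultrafilter $\mathcal U$, put
$$E((m_k))=\Phi\Big(\lim_{k\to\mathcal U}E_k(m_k)\Big),$$
where the limit is weak$^*$. Then $E$ is a conditional expectation onto $B$, and $E((A-Z)^{-1})=f(Z)$.
\end{proof}

\begin{lemma}\label{tight}
A Cauchy transform satisfies \eqref{N} if and only if $A$ is tight. In that case $sf(sZ)\to-Z^{-1}$ for all $Z\in\Pi(B)$.
\end{lemma}

\begin{proof}
Put $k_s=A(A-is)^{-1}$. Then
$$1-s\im f(is)=E(k_sk_s^*)=E(A^2(A^2+s^2)^{-1}),$$
so \eqref{N} implies tightness. Conversely, $sZf(sZ)+1=E(k_sm_s)$, where $m_s=1+s(Z-i)(A-sZ)^{-1}$ is bounded uniformly in $s$. For every state $\omega$, the Cauchy--Schwarz inequality gives
$$|\omega(E(k_sm_s))|\le\|m_s\|\,\omega(E(k_sk_s^*))^{1/2}.$$
If $A$ is tight, this tends to zero for all states, or for all normal states in the weak$^*$ case.
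\end{proof}

\begin{lemma}\label{lyap}
Every free Pick function satisfies \eqref{hyp} for $C=\C$.
\end{lemma}

\begin{proof}
Suppose $P$ is a self-adjoint scalar matrix with $L_Z(P)\ge0$. For every $\varepsilon>0$ we have $L_Z(P+\varepsilon)>0$, so $P+\varepsilon$ is invertible. Hence $P\ge0$. With $S=(P+\varepsilon)^{1/2}$,
$$\im(SZS^{-1})=S^{-1}L_Z(P+\varepsilon)S^{-1}>0.$$
Thus $L_{f(Z)}(P+\varepsilon)=S\,\im f(SZS^{-1})\,S\ge0$. Let $\varepsilon\to0$.
\end{proof}

\begin{remark}\label{LH}
Let $B\subseteq\LL(H)$ be arbitrary. By Lemma \ref{lyap}, the proof of Theorem \ref{general} can be run with $C=\C$ and without $\Phi$. So every free Pick function satisfying \eqref{N} has the form $E((A-Z)^{-1})$ for a unital completely positive $B$-bimodule map $E:M\to\LL(H)$.
\end{remark}

Our counterexamples all come from the following family.

\begin{lemma}\label{family}
Let $\sigma:\Pi(B)\to\MM(B)$ be a free function with $\|\sigma(Z)\|\le1$ for all $Z$. Then
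$$f_\sigma(Z)=-(Z+i+\sigma(Z))^{-1}$$
is a free Pick function, and $sf_\sigma(sZ)\to-Z^{-1}$ in norm. Fix $Z$ and $b$, and suppose that $\sigma(Z_s)_{11}\to\sigma_\infty$ in norm. Then \eqref{S} holds for $f_\sigma$ at $(Z,b)$ if and only if $\sigma_\infty=\sigma(Z+ibb^*)$.
\end{lemma}

\begin{proof}
The first assertions follow from $\im(i+\sigma)\ge0$ and the bound on $\sigma$. The Schur complement of the lower right entry of $Z_s+i+\sigma(Z_s)$ is
$$Z+i+\sigma(Z_s)_{11}-(sb+O(1))(is^2+O(1))^{-1}(sb^*+O(1)).$$
It converges to $Z+ibb^*+i+\sigma_\infty$.
\end{proof}

The block inversion formula gives in the same way
\begin{equation}\label{corner}
(Z_s+i)^{-1}\longrightarrow(Z+ibb^*+i)^{-1}\oplus0\qquad\text{in norm.}
\end{equation}

The algebra $B$ has the \dfn{weak expectation property} (WEP) if, in its universal representation, there is a unital completely positive map $\LL(H)\to B^{**}$ fixing $B$. Thus $B$ is injective exactly when it has the WEP and there is a conditional expectation $B^{**}\to B$. Let $u_1,u_2,\dots$ be the unitary generators of the full group algebra $C^*(\mathbb F_\infty)$, and put $u_0=1$. We use the following known result.

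\begin{theorem}[Kirchberg \cite{kir}, Pisier \cite{pis}]\label{kp}
The algebra $B$ has the WEP if and only if the minimal and maximal norms agree on $B\otimes C^*(\mathbb F_\infty)$. They agree as soon as they agree on all finite sums $\sum_jx_j\otimes u_j$ with $x_j\in M_m(B)$, for all $m$.
\end{theorem}

The next proposition is a nonlinear counterpart of Haagerup's theorem that a von Neumann algebra is injective exactly when its completely bounded self-maps are spanned by the completely positive ones \cite{haa}.

\begin{proposition}\label{wep}
If $B$ has the WEP, then every free Pick function over $B$ is max Pick. If $B$ does not have the WEP, then some $f_\sigma$ is not max Pick. When $B$ is a von Neumann algebra, this $f_\sigma$ can be chosen to satisfy conditions (2)--(4) of Theorem \ref{normal}.
\end{proposition}

\begin{proof}
Suppose $B$ has the WEP, and fix $f$ and $Z$. By Lemma \ref{lyap}, the map $L_Z(P)\mapsto L_{f(Z)}(P)$, for $P\in M_n(\C)$, is completely positive. Extend it by Arveson's theorem and compose with the weak expectation. This gives a completely positive extension $\Gamma:M_n(B)\to M_n(B^{**})$, and $(\Gamma\otimes\id)(L_Z(P))=L_{f(Z)}(P)$ for all $P\in M_n(C)$. The inclusion $B\otimes_{\max}C\subseteq B^{**}\otimes_{\max}C$ is isometric, since a representation of $B$ extends normally to $B^{**}$ with the same commutant. Hence $f$ is max Pick.

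Now suppose $B$ does not have the WEP. By Theorem \ref{kp} there is $x=\sum_{j=0}^dx_j\otimes u_j$, with $x_j\in M_m(B)$, such that $\|x\|_{\min}\le1<\|x\|_{\max}$. Represent $B\otimes_{\max}C^*(\mathbb F_\infty)$ faithfully on $H$, so that $u_j\in B'$. The norm of a positive matrix is at most the sum of the norms of its diagonal entries. So there are $k\ge1$ and $l$ with $\|[(x^*x)^k]_{ll}\|>2$ on $H$.

In free variables $t_0,\dots,t_{2d+1}$, which commute with the coefficients, define
$$h(t)=\bigg[\Big(\sum_{j=0}^dx_j^*t_{d+1+j}\ \sum_{j=0}^dx_jt_j\Big)^k\bigg]_{ll}=\sum_{|\alpha|=2k}c_\alpha t^\alpha,\qquad c_\alpha\in B.$$
For $v=(u_0,\dots,u_d,u_0^*,\dots,u_d^*)$ we have $\|h(v)\|>2$ on $H$. On the other hand, $\|h(t)\|\le1$ when the $t_j$ are contractive scalar matrices. Indeed, for unitary $t_j$,
$$\Big\|\sum x_j\otimes t_j\Big\|=\Big\|\sum x_j\otimes t_0^*t_j\Big\|\le\|x\|_{\min}.$$
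This bound passes to contractions by convexity, and to the other factor by taking adjoints.

Since $B$ is infinite-dimensional, it contains pairwise orthogonal positive elements $a_0,\dots,a_{2d+1}$ of norm one. Choose states $\omega_j$ with $\omega_j(a_j)=1$. Then $\omega_j(a_{j'})=0$ for $j'\ne j$. With $X=(Z-i)(Z+i)^{-1}$, define
$$\sigma(Z)=h\big(\omega_0(X),\dots,\omega_{2d+1}(X)\big).$$
This is a free function bounded by $1$.

Suppose $f_\sigma$ were max Pick, and apply Theorem \ref{real} with $C=B'$. Since $1-X=2i(Z+i)^{-1}$, formula \eqref{R} gives
$$(Z+i)f_\sigma(Z)(Z+i)+(Z+i)=2iV^*(1-UX)^{-1}UV.$$
By the definition of $f_\sigma$, the left side equals $\sigma-\sigma(Z+i+\sigma)^{-1}\sigma$, where $\sigma=\sigma(Z)$. Take $X=\lambda\sum_ja_j\otimes t_j$, with arbitrary scalar matrices $t_j$ and small $\lambda$. Then $\sigma=\lambda^{2k}h(t)$, so the left side is $\lambda^{2k}h(t)+O(\lambda^{4k})$. Compare the coefficients of $\lambda^{2k}$. Distinct monomials are linearly independent as functions on matrices of all sizes, so
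$$c_\alpha=2iV^*U\pi(a_{\alpha_1})U\cdots U\pi(a_{\alpha_{2k}})UV.$$
Put $W=\sum_j\pi(a_j)\rho(v_j)$. Then $W^*W=\sum_j\pi(a_j^2)\le1$. Since $\rho(B')$ commutes with $U$ and $\pi(B)$, and $\rho(c)V=Vc$, we obtain
$$h(v)=2iV^*(UW)^{2k}UV.$$
Thus $\|h(v)\|\le2$, a contradiction.

If $B$ is a von Neumann algebra, take the $a_j$ to be projections and the $\omega_j$ to be normal. Then $Df_\sigma(Z)$ is weak$^*$ continuous by the product rule. Moreover, $\sigma(Z_s)_{11}\to\sigma(Z+ibb^*)$ by \eqref{corner}, so \eqref{S} holds by Lemma \ref{family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $B$ is injective, then Proposition \ref{wep} shows that condition (3) of Theorem \ref{general} always holds. Together with Lemma \ref{tight}, this proves (2). Clearly (2) implies (3).

Assume (3). Every $f_\sigma$ is then a homomorphic Cauchy transform. By Lemma \ref{nec}, every $f_\sigma$ is max Pick and there is a conditional expectation $B^{**}\to B$. By Proposition \ref{wep}, $B$ has the WEP. Hence $B$ is injective.
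\end{proof}

\section{Proof of the characterization in the normal case}

The obstruction to normality is the eigenspace $\ker(1-U)$, on which $A$ would be infinite. Condition \eqref{S} measures this eigenspace.

\begin{lemma}\label{limit}
Let $U$ be a unitary on $K$, let $q$ be the projection onto $\ker(1-U)$, and let $p=1-q$. For $Z\in\Pi(\LL(K))$ and a column $b$ over $\LL(K)$, we have the strong limits
$$s^2R_U(is^2)\to ip,\qquad R_U(Z_s)_{11}\to R_U(Z+ibpb^*).$$
\end{lemma}

\begin{proof}
The operator $\theta_s=s^2R_U(is^2)$ is a function of $U$. This function vanishes at $1$, and at any other point $\zeta$ of the circle it equals $s^2/(a-is^2)$, where $a=i(\zeta+1)/(\zeta-1)$ is real. So $\|\theta_s\|\le1$, $\im\theta_s\ge0$, and $\theta_s\to ip$ strongly.

Let $R=R_U(Z_s)$. Identity \eqref{resid}, for the points $Z_s$ and $Z\oplus is^2$, gives
$$R_{11}=R_U(Z)+R_U(Z)\,sb\,R_{21},\qquad R_{21}=R_U(is^2)\,sb^*R_{11}.$$
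Hence $R_{11}=R_U(Z)+R_U(Z)b\theta_sb^*R_{11}$, which means that $R_{11}=R_U(Y_s)$ for $Y_s=Z+b\theta_sb^*$. The $Y_s$ are bounded and $\im Y_s\ge\im Z$, so the $R_U(Y_s)$ are bounded by \eqref{R}. With $Y=Z+ibpb^*$,
$$R_U(Y_s)-R_U(Y)=R_U(Y_s)(Y_s-Y)R_U(Y)\to0$$
strongly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $f$ be a normal Cauchy transform. Condition (1) follows from Lemma \ref{nec}. Normality of $E$ makes $A$ tight, which gives (2). Condition (3) follows from
$$Df(Z)[G]=E\big((A-Z)^{-1}G(A-Z)^{-1}\big).$$
Condition (4) follows from Lemma \ref{limit} applied to the Cayley transform of $A$, for which $q=0$.

Conversely, assume (1)--(4). Let $B$ act as a von Neumann algebra on $H$, and apply Theorem \ref{real} with $C=B'$. Write $R=R_U$ and $r=(U-1)/2i$, and let $p,q$ be as in Lemma \ref{limit}. Let $\cA$ be the (non-self-adjoint) algebra generated by $\pi(B)$ and $U$. It is spanned by $\pi(B)$ and the products $\pi(b_0)m\pi(b_0')$, where $m$ is a word as in \eqref{word}. We claim that, for all $a,a'\in\cA$,
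\begin{gather}
V^*aqa'V=0,\label{claim1}\\
b\mapsto V^*a\pi(b)a'V\quad\text{is weak$^*$ continuous on }B.\label{claim2}
\end{gather}

By (4) and Lemma \ref{limit}, $V^*R(Z+ibpb^*)V=V^*R(Z+ibb^*)V$. Replace $b$ by $\sqrt t\,b$ and differentiate at $t=0$. This gives $V^*R(Z)bqb^*R(Z)V=0$. By polarization,
$$V^*R(Z)\,bqc^*R(Z)V=0$$
for all columns $b,c$ over $B$. Take $Z=(i+N)\oplus(i+N')$, with $N,N'$ as in \eqref{word}. Let $b$ be supported in the last row of the first summand, and $c$ in the first row of the second. The upper right entry gives \eqref{claim1} when $a$ and $a'$ are both words containing $r$; the outer coefficients pass through $V$ and $V^*$. By (2) and Lemma \ref{limit}, $V^*pV=1$, so $qV=0$. Then $q\pi(b)V=qVb=0$ for $b\in B$, which settles the remaining cases of \eqref{claim1}.

For \eqref{claim2}, use $Df(Z)[G]=V^*R(Z)GR(Z)V$ with the same $Z$ and with $G$ having a single nonzero entry. This and (3) handle the case where $a$ and $a'$ both contain $r$. If $a=\pi(b_0)$, the map is $b\mapsto b_0b\,V^*a'V$, which is weak$^*$ continuous. The case $a'\in\pi(B)$ is the same.

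We now pass to a minimal realization. Put
$$K_1=\overline{\operatorname{span}}\,\cA VH,\qquad K_2=K_1\cap(\cA^*VH)^\perp,\qquad K_0=K_1\ominus K_2,$$
and let $e$ be the projection onto $K_0$. Both $K_1$ and $K_2$ are invariant under $\cA$ and $\rho(B')$. Hence compression to $K_0$ is multiplicative on $\cA$, and $e$ commutes with $\pi(B)$ and $\rho(B')$. Also $eV=V$. So the contraction $T=eU|_{K_0}$ commutes with $\rho(B')|_{K_0}$, and $f(Z)=V^*R_T(Z)V$ by the geometric series in \eqref{R}.

The vectors $ea'Vh$ span a dense subspace of $K_0$, and so do the vectors $ea^*Vh'$. By multiplicativity,
\begin{equation}\label{compress}
\langle x\,ea'Vh,\ ea^*Vh'\rangle=\langle V^*axa'Vh,h'\rangle,\qquad x\in\cA.
\end{equation}
Together with \eqref{claim2}, this shows that $\pi|_{K_0}$ is normal. By the mean ergodic theorem, $q$ is the strong limit of $\frac1n\sum_{j<n}U^j$. So \eqref{compress} also holds for $x=q$, and \eqref{claim1} gives $eqe=0$. Consequently $\frac1n\sum_{j<n}T^j\to0$ strongly, and $\ker(1-T)=0$. Lemma \ref{dil}, with $C'=B''=B$, now shows that $f$ is a normal Cauchy transform.

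A von Neumann algebra has the WEP exactly when it is injective. So the last assertion of the theorem follows from Proposition \ref{wep}.
\end{proof}

\section{Proof of the characterization in the tracial case}

\begin{proof}[Proof of Theorem \ref{tracial}]
For a tracial Cauchy transform, (1) follows from \eqref{kernel}, which holds equally on $\Omega(B)$. Condition (2) follows from Lemma \ref{tight}. With $R=(A-Z)^{-1}$, condition (3) reads $\tau(RFRG)=\tau(RGRF)$.

Conversely, assume (1)--(3). Replacing $P$ by $P+\varepsilon P_Z$, where $L_Z(P_Z)>0$, shows that \eqref{hyp} holds with $C=\C$. Apply Theorem \ref{real} with $\mathcal D=\Omega(B)$ and $H=L^2(B,\tau)$. Let $\cA$ now be the $*$-algebra generated by $\pi(B)$ and $U$, and let $\xi=V1$. The closure of $\cA\xi$ contains $VH$ and reduces $\cA$. Projecting each $w(Z)$ onto this space preserves \eqref{state}, so we may assume that $\xi$ is cyclic. Put
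$$M=\cA'',\qquad E(m)=V^*mV,\qquad\varphi(m)=\langle m\xi,\xi\rangle.$$

Let $J$ be diagonal with entries $\pm i$, and let $N$ be strictly upper triangular with $\|N\|<1$. Then $Z=J+N$ lies in $\Omega(B)$, as one sees by taking $P=-iJ$. The operator in brackets in \eqref{state} is upper triangular with diagonal entries $2i$ and $2iU$. With $r=(U-1)/2i$, solving \eqref{state} gives
$$f(Z)=V^*R(Z)V,\qquad R(Z)=(1-r_JN)^{-1}r_J.$$
Here $r_J$ is diagonal, with $r$ in place of each $i$ and $r^*$ in place of each $-i$. If $N$ is supported on the superdiagonal, then the upper right entry of $R(Z)$ is
\begin{equation}\label{starword}
r_0b_1r_1\cdots b_kr_k,\qquad r_j\in\{r,r^*\},
\end{equation}
and every such word occurs up to a scalar. So $E$ maps these words into $B$. Since $E$ is a normal $B$-bimodule map, it maps all of $M$ into $B$. Then $\varphi=\tau\circ E$, and $\varphi(bm)=\varphi(mb)$ for $b\in B$ and $m\in M$.

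Let $m_1,m_2$ be words as in \eqref{starword}, let $x,y\in B$, and let $Z$ be the direct sum of the corresponding points. The formula for $R$ gives $Df(Z)[F]=V^*R(Z)FR(Z)V$. Let $F$ have the single nonzero entry $x$, in the last row of the first summand and the first column of the second. Let $G$ have the single nonzero entry $y$, in the lower left corner. Then (3) becomes
$$\varphi(m_1xm_2y)=\varphi(m_2ym_1x).$$
Together with $\varphi(bm)=\varphi(mb)$, this shows that $\varphi$ is a trace on $\cA$, and hence on $M$. A cyclic trace vector is separating, so $\varphi$ is faithful. The embedding $\pi$ preserves the traces and is therefore normal.

By (2) and Lemma \ref{limit}, the projection $q\in M$ onto $\ker(1-U)$ satisfies $qV=0$. Thus $\varphi(q)=0$, and so $q=0$. Let $A=i(U+1)(U-1)^{-1}$. For any $Z\in\Omega(B)$, equation \eqref{state} says that
$$w(Z)=r\big[(Z-i)w(Z)+V\big],$$
that is, $(A-Z)w(Z)=V$. Since $A-Z$ is invertible, $f(Z)=V^*w(Z)=E((A-Z)^{-1})$.
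\end{proof}

\section{Proof of the failure of simpler criteria}

\begin{proof}[Proof of Proposition \ref{size}]
Let $g(t_1,t_2)$ be a nonzero free polynomial which vanishes on all matrices of size at most $\ell$. By the Amitsur--Levitzki theorem \cite{al}, the standard polynomial in $t_2,t_1t_2,\dots,t_1^{2\ell-1}t_2$ will do. Scale $g$ so that the moduli of its coefficients sum to $1$. For $Z=(Z_1,Z_2)\in\Pi(\C^2)$, define the scalar matrices
$$G(Z)=g\big((Z_1+i)^{-1},(Z_2+i)^{-1}\big),\qquad\gamma(Z)=\big(\tfrac12(Z_1+Z_2)+i\big)^{-1}.$$
Put $\sigma=G\gamma$, so that $\|\sigma\|\le1$. On matrices of size at most $\ell$ we have $f_\sigma(Z)=-(Z+i)^{-1}$. This is the transform of a standard Cauchy random variable in $L^\infty(\mathbb R)\otimes\C^2$, and so it is tracial.

Since $g\ne0$, there is a $Y\in\Pi(\C^2)$ with $G(Y)\ne0$. Choose a small scalar column $\beta$ with $G(Y)\gamma(Y)\beta\ne0$. Put $b=(\beta,-\beta)$ and $Z=Y-ibb^*\in\Pi(\C^2)$. Then $\gamma(Z_s)=\gamma(Z)\oplus(is^2+i)^{-1}$, and $G(Z_s)_{11}\to G(Y)$ by \eqref{corner}. Hence $\sigma(Z_s)_{11}\to G(Y)\gamma(Z)$. But
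$$G(Y)\gamma(Z)-\sigma(Y)=iG(Y)\gamma(Y)\beta\beta^*\gamma(Z)\ne0.$$
By Lemma \ref{family}, $f_\sigma$ violates \eqref{S}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onesided}]
We use commuting nilpotents of the kind introduced by Varopoulos \cite{var}. On a space with orthonormal basis $e_0,\dots,e_6$, put
$$S_j=e_je_0^*+5^{-1/2}e_6e_j^*\quad(1\le j\le5),\qquad\xi=(e_0+e_6)/\sqrt2.$$
The $S_j$ commute, $\sum S_jS_j^*\le1$, and $\sum\langle S_j^2\xi,\xi\rangle=\sqrt5/2$. Let $E_{jl}$ be the matrix units of $B=M_5(\C)$, acting on $H=\C^5$. Define
$$\pi(b)=b\otimes1,\qquad Vh=h\otimes\xi,\qquad T=\sum_jE_{1j}\otimes S_j.$$
Then $T$ is a nilpotent contraction. By Lemma \ref{dil} with $C=\C$, the function $f=V^*R_TV$ is a normal Cauchy transform. The entries of $R_T(Z)$ lie in $B\otimes\mathcal B$, where $\mathcal B$ is the commutative unital algebra generated by the $S_j$. The functional $\operatorname{Tr}\otimes\langle\,\cdot\,\xi,\xi\rangle$ is a trace on $B\otimes\mathcal B$, so $f$ satisfies condition (3) of Theorem \ref{tracial} on $\Pi(B)$.

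Suppose $f$ agreed on $\Pi(B)$ with a tracial Cauchy transform. Write $M=M_5(\C)\otimes M_0$, and let $U=[u_{jl}]$ be the Cayley transform of $A$. By \eqref{word}, $E(UbU)=V^*T\pi(b)TV$ for all $b\in B$. The $(1,j)$ entry for $b=E_{j1}$ gives $\tau(u_{1j}^2)=\langle S_j^2\xi,\xi\rangle$. Since $\tau$ is a trace and $U$ is unitary,
$$\frac{\sqrt5}2=\sum_j\tau(u_{1j}^2)\le\sum_j\tau(u_{1j}u_{1j}^*)=1,$$
which is false.
\end{proof}

\end{document}
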